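\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{SAGBI Bases and Toric Degenerations of $G$-Varieties:\\ Complexity One Is the Exact Bound}
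\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize {\bf Abstract.} Let $G$ be a connected reductive group
over an algebraically closed field of any characteristic. Let
$X\subset\PP(V)$ be a normal unirational projective $G$-variety whose
general Borel orbit has codimension at most one. We show that the
homogeneous coordinate ring of $X$ has a SAGBI basis for a natural term
order, and we describe the semi-group of initial terms. Thus $X$
degenerates to a toric variety, equivariantly for a maximal torus. Over
$\CC$ we prove that this range is exact: \emph{every} unirational
$G$-variety of higher complexity has a normal projective equivariant
birational model with no equivariant toric degeneration, in any
projective embedding. If the general $G$-orbit has codimension at least
two, there is such a model with no toric degeneration at all.}

\tableofcontents

\section{Introduction}

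Let $G$ be a connected reductive group over an algebraically closed field
$\kk$, with Borel subgroup $B=TU$, and let $X\subset\PP(V)$ be a
projective $G$-variety. The \emph{complexity} $c(X)$ is the codimension
of a general $B$-orbit, that is, the transcendence degree of $\kk(X)^B$.
The normal varieties of complexity zero are the spherical varieties. For
$G=\mathrm{Sp}(2n,\CC)$, Kaveh \cite{K1} proved that the homogeneous
coordinate ring of a horospherical variety has a SAGBI basis, and he
deduced that spherical varieties degenerate to toric varieties.

Apart from normality, these hypotheses depend only on the equivariant
birational type of $X$. Call a projective $G$-variety $X'\subset\PP(V')$
a \emph{model} of $X$ if it is equivariantly birational to $X$. In this
paper we determine all complex $G$-varieties whose normal models all have
a SAGBI basis compatible with $T$. They are exactly the unirational
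varieties of complexity at most one (Corollary \ref{cor-class}).

More precisely, we prove two theorems. The first holds in every
characteristic (Theorem \ref{thm-main}). If $c(X)=0$, or if $c(X)=1$ and
$X$ is normal and unirational, then an explicit map embeds the
homogeneous coordinate ring of $X$ in a Laurent polynomial algebra, and
the image has a SAGBI basis. The initial exponents span the cone over a
polytope $\Delta(X)$. This polytope is fibred over the moment polytope,
and each fibre is the product of a segment and a string polytope. The
theorem covers all normal projective embeddings of homogeneous spaces of
complexity one, such as $\mathrm{SL}_3/T$ or the quotient of
$\mathrm{SL}_2$ by a finite subgroup.

The second theorem is the converse, over $\CC$ (Theorem
\ref{thm-converse}). If $X$ is unirational and $c(X)\geq2$, some normal
model of $X$ has no $T$-equivariant toric degeneration. This holds for
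all polarizations at once, and the limit is allowed to be non-normal. If
the general $G$-orbit has codimension at least two, the word
``equivariant'' can be dropped. In particular it can always be dropped
when $G$ is a torus. We do not know whether it can be dropped in the
remaining cases.

In characteristic zero, Alexeev and Brion \cite{AB}, building on Caldero
\cite{Ca}, constructed toric degenerations of spherical varieties for all
reductive groups. Kaveh \cite{K2} obtained the corresponding SAGBI bases.
Ilten and Manon \cite{IM} treated rational normal varieties with a torus
action of complexity one. In characteristic zero, the existence of a
toric degeneration in complexity one can also be obtained by composing
\cite{AB} with \cite{IM}. To our knowledge, Theorem \ref{thm-main} is new
in positive characteristic even for spherical varieties, and the converse
is new. In the negative direction, there are polarized curves without a
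finitely generated semi-group of values, including singular rational
curves \cite{An,IW}. Those examples depend on the polarization.

The first theorem combines Kaveh's interpretation of string parameters as
initial exponents \cite{K2}, the horospherical contraction of Popov and
Grosshans \cite{Po,Gr}, and the description of complexity-one actions by
divisors on a curve \cite{Kn,AH,Ti}. The key step in the converse is that
a toric degeneration moves a zero-dimensional linear section into a
single point along an affine line, avoiding any given subset of
codimension two. We construct models on which this contradicts a
logarithmic version of Mumford's theorem on zero-cycles \cite{Mu,Zhu}.

Section \ref{sec-sagbi} fixes the terminology. Section \ref{sec-hw}
describes the highest weight vectors in the coordinate ring, and Section
\ref{sec-polytope} defines $\Delta(X)$. Section \ref{sec-induced}
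computes the initial terms of induced modules. Sections \ref{sec-cycles}
and \ref{sec-models} prepare the converse. The main results are stated
and proved in Section \ref{sec-main}.

\section{SAGBI bases and toric degenerations}\label{sec-sagbi}

Varieties are irreducible and reduced. A term order is a total order on
$\ZZ^m$ compatible with addition. For a nonzero Laurent polynomial $f$ we
write $\In(f)$ for its largest exponent. For a subalgebra $R$ we write
$\In(R)$ for the semi-group of all such exponents.

\begin{Def}
A finite subset of $R$ is a \emph{SAGBI basis} if its initial exponents
generate $\In(R)$ and subduction always terminates. Subduction means
repeatedly cancelling the initial term of an element of $R$ against a
multiple of a monomial in the basis. A graded $T$-algebra has an
\emph{equivariant SAGBI basis} if it has a SAGBI basis for some
$(T\times\Gm)$-equivariant embedding in a Laurent polynomial algebra.
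Here $\Gm$ defines the grading, and $T\times\Gm$ acts by scaling the
variables.
\end{Def}

\begin{Lem}\label{lem-semigroups}
Let $S'$ and $S''$ be finitely generated semi-groups in lattices.
\begin{itemize}
\item[(a)] A sub-semi-group $S\subset S'$ that contains a positive
multiple of each element of $S'$ is finitely generated.
\item[(b)] A fibre product of $S'$ and $S''$ over a lattice is finitely
generated.
\end{itemize}
\end{Lem}
\begin{proof}
In (a) we have $mS'\subset S$ for some $m>0$, and $\kk[S']$ is a finite
module over the noetherian ring $\kk[mS']$. In (b), write $S'$ and $S''$
as quotients of $\NN^a$ and $\NN^b$ and apply Gordan's lemma.
\end{proof}

\begin{Def}
A \emph{toric degeneration} of a projective variety $X$ is a closed
subscheme $\mathcal X\subset\PP(V')\times C$, flat over a smooth
connected pointed curve $(C,0)$, with the following properties. The
fibres over $C\setminus\{0\}$ are isomorphic to $X$. The fibre over $0$
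is the reduced closure of an orbit of a torus $\TT\subset\GL(V')$.

If $T$ acts on $X$, the degeneration is \emph{equivariant} when $T$ acts
linearly on $V'$, commutes with $\TT$ and preserves $\mathcal X$, and the
fibres over $C\setminus\{0\}$ are isomorphic to $X$ as $T$-varieties.
\end{Def}

No polarization of $X$ is prescribed, and the special fibre need not be
normal. We may always take a high Veronese embedding, pass to the linear
spans of the fibres and shrink $C$. Then the fibres are embedded by
complete linear systems, and their coordinate rings are the fibres of the
flat coordinate ring of $\mathcal X$. The special one is a semi-group
algebra.

If the coordinate ring $R$ of $X$ has an equivariant SAGBI basis, then
$X$ has an equivariant toric degeneration to $\Proj\kk[\In(R)]$ over
$\Aff^1$. Indeed, the ideal of relations among a homogeneous SAGBI basis
has the toric ideal as an initial ideal for a suitable weight
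\cite[Chapter 11]{St}. One takes the resulting Gr\"obner family and a
Veronese embedding (see also \cite{An}).

Let $\theta$ be a cocharacter of $T$, and let $m$ be its largest weight
on $R_1$. Let $R^{\tp}$ be the subalgebra whose part of degree $k$ is the
$\theta$-weight space of weight $km$ in $R_k$. It is a domain, and it is
also the quotient of $R$ by the span of the other weight spaces. The
subvariety $X^{\tp}=\Proj R^{\tp}$ of $X$ is the closure of the set of
limits of general points under $\theta$. So it does not depend on the
equivariant embedding of $X$.

\begin{Lem}\label{lem-top}
If $X$ has an equivariant toric degeneration, then $X^{\tp}$ has a toric
degeneration.
\end{Lem}
\begin{proof}
Let $\mathcal R$ be the flat coordinate ring of the family. Then
$\mathcal R^{\tp}$ is generated in degree one. It is a direct summand of
$\mathcal R$, so it is flat and its formation commutes with taking
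fibres. Its special fibre is generated by monomials of a semi-group
algebra.
\end{proof}

\section{Highest weight vectors in the homogeneous coordinate ring}
\label{sec-hw}

Let $R$ be the homogeneous coordinate ring of $X\subset\PP(V)$, and let
$\Lambda$ be the character lattice of $T$. In this section and the next
we assume:
\begin{equation}\tag{$*$}
\text{either $c(X)=0$, or $c(X)=1$ and $X$ is normal and unirational.}
\end{equation}

Suppose $c(X)=1$. Then $\kk(X)^B=\kk(z)$ by L\"uroth's theorem. A dense
open subset of $X$ has a geometric quotient by $B$, and the quotient map
has a rational section because $B$ is connected and solvable
\cite[Theorems 2 and 10]{Ro}. Clearing denominators, we lift this section
to a polynomial map $z\mapsto\gamma(z)\in V$. If $c(X)=0$, let $\gamma$
be a constant vector lying over the dense $B$-orbit. In both cases the
$B$-translates of the points $[\gamma(z)]$ are dense in $X$.

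For $v=(k,\lambda)\in\NN\times\Lambda$, let $R^U_v$ be the space of
$U$-invariants of degree $k$ and weight $\lambda$. By density,
$f\mapsto f(\gamma(z))$ maps $R^U_v$ isomorphically onto a subspace
$A_v\subset\kk[z]$. Thus
$$R^U\cong A=\bigoplus_v A_v\chi^v\subset\kk[z][\Lambda'],$$
where $\Lambda'\subset\ZZ\times\Lambda$ is generated by the $v$ with
$A_v\neq0$. By the Lie--Kolchin theorem, each element of $\kk(X)^B$ is a
ratio of two elements of some $R^U_v$. Hence the fraction field of $A$ is
$\kk(X)^B(\Lambda')$.

The algebra $R^U$ is finitely generated \cite{Gr2}. Choose generators
$g_i\chi^{v_i}$ of $A$ of positive degree, and let $\sigma$ be the cone
spanned by the $v_i$. Its slice $\Phi(X)$ at $k=1$ is the \emph{moment
polytope}. For $q\in\PP^1$ and $v\in\sigma$ put
$$h_q(v)=\min\Big\{\sum_i c_i\ord_q(g_i)\ \Big|\ c_i\geq0,\
\sum_i c_iv_i=v\Big\}.$$
These functions are convex, homogeneous and rational piecewise linear.
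Almost all of them vanish, and all of them vanish if $c(X)=0$. Define
$$\Gamma=\{(v,\deg g)\mid 0\neq g\in A_v\}.$$

\begin{Prop}\label{prop-Gamma}
The semi-group $\Gamma$ is finitely generated. If $X$ is normal and $k$
is large, then for $v=(k,\lambda)$ and $j\in\ZZ$ we have $(v,j)\in\Gamma$
if and only if
\begin{equation}\label{eq-Gamma}
v\in\sigma\cap\Lambda',\qquad
\sum_{q\neq\infty}\lceil h_q(v)\rceil\leq j\leq -h_\infty(v).
\end{equation}
If $R$ is integrally closed, this holds for all $k$.
\end{Prop}
\begin{proof}
If $c(X)=0$, the $(v_i,0)$ generate $\Gamma$. So we may assume that $X$
is normal.

We claim that a nonzero $g\chi^v$ is integral over $A$ exactly when
$v\in\sigma$ and $\ord_q(g)\geq h_q(v)$ for all $q\in\PP^1$ (compare
\cite{AH,Ti}). These conditions hold for the homogeneous elements of $A$.
A homogeneous equation of integral dependence shows that they hold for
integral elements too. Conversely, assume the conditions, and let $\nu$
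be a discrete valuation that is nonnegative on $A$. On $\kk(X)^B$ it
equals $m\ord_q$ for some $q$ and some $m\geq0$. If the $c_i$ realize
$h_q(v)$, then
$$\nu(g\chi^v)\geq\sum_i c_i\,\nu(g_i\chi^{v_i})\geq0.$$
This proves the claim. The degrees of these polynomials $g$ are precisely
the integers $j$ in (\ref{eq-Gamma}).

Since $X$ is normal, $R$ agrees with its integral closure $\bar R$ in
large degrees. The algebra $\bar R^U$ is normal, so it is the integral
closure of $R^U$. This gives the description of $\Gamma$.

Finally, choose a nonempty finite set $Q\subset\Aff^1$ containing every
$q\neq\infty$ with $h_q\neq0$. The solutions of (\ref{eq-Gamma}) are the
images, under $j=\sum j_q$, of the points of $\Lambda'\times\ZZ^Q$ in the
rational polyhedral cone
$$v\in\sigma,\qquad j_q\geq h_q(v)\quad(q\in Q),\qquad
\sum_{q\in Q}j_q\leq-h_\infty(v).$$
By Gordan's lemma they form a finitely generated semi-group. Lemma
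\ref{lem-semigroups}(a) now applies to $\Gamma$.
\end{proof}

\section{The Newton polytope}\label{sec-polytope}

Fix a reduced word $(i_1,\ldots,i_N)$ for the longest element of the Weyl
group. Let $b$ be an element of the crystal of highest weight $\lambda$.
Apply the raising operator $\tilde e_{i_1}$ to $b$ as many times as
possible, say $a_1$ times. Then apply $\tilde e_{i_2}$ as many times as
possible, say $a_2$ times, and continue. The vector $(a_1,\ldots,a_N)$ is
the \emph{string parameter} of $b$.

\begin{Th}[\cite{Li}, \S1; \cite{BZ}]\label{thm-string}
This process ends at the highest weight element, and $b$ is determined by
its string parameter. The pairs $(\lambda,a)$ that occur are the lattice
points of a rational polyhedral cone in $\Lambda_\RR\times\RR^N$.
\end{Th}

The fibre $\Delta_\lambda$ of this cone over $\lambda$ is the
\emph{string polytope}. For $\mathrm{Sp}(2n)$ and a suitable word it is
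integrally equivalent to the Gelfand--Cetlin polytope \cite{Li}.

\begin{Def}
The \emph{Newton polytope} $\Delta(X)$ is the set of $(\lambda,s,a)$ with
$$\lambda\in\Phi(X),\qquad
\sum_{q\neq\infty}h_q(1,\lambda)\leq s\leq-h_\infty(1,\lambda),\qquad
a\in\Delta_\lambda.$$
We also put
$$S(X)=\{(k,\lambda,j,a)\mid (k,\lambda,j)\in\Gamma,\
a\in\Delta_\lambda\cap\ZZ^N\}.$$
\end{Def}

By Proposition \ref{prop-Gamma}, Theorem \ref{thm-string} and Lemma
\ref{lem-semigroups}(b), the semi-group $S(X)$ is finitely generated and
spans the cone over $\Delta(X)$. If $c(X)=0$ and $R$ is integrally
closed, $S(X)$ consists of all points of $\Lambda'\times\{0\}\times\ZZ^N$
in that cone, as in \cite{K1,AB}.

\begin{Rem}
In complexity one the rounding in (\ref{eq-Gamma}) can make $S(X)$
non-saturated, and this cannot be avoided. The complex surface
$x^2+y^3+z^7=0$ is normal and rational, and it carries a $\Gm$-action.
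Its singularity is not rational. By \cite{El}, no projective completion
of it degenerates to a normal toric variety.
\end{Rem}

\section{Initial terms of elements of an induced module}
\label{sec-induced}

Let $B^-$ be the opposite Borel subgroup. For $\lambda$ dominant put
$$H^0(\lambda)=\{s\in\kk[G]\mid s(bg)=\lambda(b)s(g)\text{ for }b\in B^-\},$$
with $G$ acting by right translation. Let
$u_i(x)=\sum_a x^aE_i^{(a)}$ be the simple root subgroups, where the
$E_i^{(a)}$ are the divided powers. The map
$$u(x)=u_{i_N}(x_N)\cdots u_{i_1}(x_1)$$
from $\Aff^N$ to $U$ is dominant. So $s\mapsto s(u(x))$ embeds
$H^0(\lambda)$ in $\kk[x_1,\ldots,x_N]$. We use the lexicographic order
with $x_1\succ\cdots\succ x_N$. The next statement is the main theorem of
\cite{K2} in characteristic zero. We check that it holds in general.

\begin{Prop}\label{prop-string}
The initial exponents of the nonzero elements of $H^0(\lambda)$ are the
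points of $\Delta_\lambda\cap\ZZ^N$.
\end{Prop}
\begin{proof}
The module $H^0(\lambda)$ is dual to a Weyl module. It therefore has the
dual canonical basis $(s_b)$, which is defined over $\ZZ$ and indexed by
the crystal. Suppose $\tilde e_i$ can be applied to $b$ exactly $a$
times. Then $E_i^{(a)}s_b=s_{\tilde e_i^{\,a}b}$, and $E_i^{(a')}s_b=0$
for $a'>a$ \cite[\S5.1]{Ka}. These identities survive reduction modulo
$p$. Now
$$s_b(u(x))=\sum_a x^a\,
\big(E_{i_N}^{(a_N)}\cdots E_{i_1}^{(a_1)}s_b\big)(1),$$
and the highest weight vector does not vanish at $1$. So the initial
exponent of $s_b$ is the string parameter of $b$. These exponents are
distinct, and the proposition follows.
\end{proof}

\begin{Lem}\label{lem-power}
Let $\kk$ have characteristic $p>0$, and let $P\subset H^0(\lambda)$ be a
nonzero $G$-submodule. For each $s\in H^0(\lambda)$, some power $s^{p^e}$
is a homogeneous polynomial of degree $p^e$ in elements of $P$.
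\end{Lem}
\begin{proof}
The algebra $\mathcal A=\bigoplus_n H^0(n\lambda)$ is the section ring of
an ample line bundle on a flag variety. The linear system $P$ is
$G$-stable, so it has no base points and defines a finite equivariant
map. This map is injective on closed points, because every closed
subgroup containing a parabolic subgroup is connected. Hence
$\Spec\mathcal A\to\Spec\kk[P]$ is finite and bijective. In
characteristic $p$ this implies that $\kk[P]$ contains the $p^e$-th
powers of all elements of $\mathcal A$, for some $e$.
\end{proof}

\section{Toric degenerations and zero-cycles}\label{sec-cycles}

In this section and the next, $\kk=\CC$. A normal unirational projective
variety $Y$ has $H^1(Y,\mathcal O_Y)=0$ and a finitely generated divisor
class group. Both facts follow by passing to a resolution.

We will use a dimension count twice. Let $\dim Y=n$, let $\Xi\subset Y$
be closed of codimension at least two, and let $L$ be globally generated.
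Then
\begin{equation}\label{eq-count}
\begin{gathered}
\text{the tuples in $H^0(Y,L)^n$ with a common zero on $\Xi$}\\
\text{form a closed subset of codimension at least two.}
\end{gathered}
\end{equation}

\begin{Prop}\label{prop-collapse}
Let $Y$ be a normal unirational projective variety of dimension $n$ with
a toric degeneration, and let $\Xi\subset Y$ be closed of codimension at
least two. There are a very ample line bundle $L$, a point $p\in Y$ and a
morphism $s:\Gm\to H^0(Y,L)^n$ whose zero schemes $Z_\tau\subset Y$
satisfy:
\begin{itemize}
\item[(a)] $Z_\tau\cap\Xi=\emptyset$ for all $\tau\neq0$;
\item[(b)] each neighbourhood of $p$, in the classical topology, contains
$Z_\tau$ for all small $\tau$.
\end{itemize}
Moreover, $s(1)$ can be taken to be a general tuple.
\end{Prop}
\begin{proof}
Take the degeneration $\mathcal Y\subset\PP^r\times C$ with fibres
embedded by complete linear systems. We may assume that the coordinates
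have distinct $\TT$-weights and that none of them vanishes identically on
the special fibre $Y_0$.

The scheme $\mathrm{Isom}_C(Y\times C,\mathcal Y)$ has countably many
components, and its image contains $C\setminus\{0\}$. So one component
dominates $C$. After a base change to $\CC[[\tau]]$ centred at $0$, the
generic fibre is therefore $Y\otimes\CC((\tau))$. Its polarization comes
from a line bundle $L$ on $Y$, since the Picard scheme of $Y$ is
discrete. Embed $Y$ in $\PP^r$ by $L$. Then $Y_0$ is the flat limit of
$g(\tau)Y$ for some $g\in\GL_{r+1}(\CC((\tau)))$. Multiplying $g$ on the
left by a power series matrix with constant term $1$, we can arrange that
$g\in\GL_{r+1}(\CC[\tau^{\pm1}])$.

Choose a cocharacter $\mu$ of $\TT$ with distinct weights on the
coordinates. Put $h(\tau)=\mu(\tau)g(\tau^m)$, where $m$ is large. The
variety $Y_0$ is cut out by $\TT$-eigenforms $F_j$ that lift to equations
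$F_j+O(\tau)$ of $g(\tau)Y$. As $m$ is large, $h(\tau)Y$ also satisfies
equations $F_j+O(\tau)$. So all limit points of $h(\tau)Y$ lie in $Y_0$.

Write $g(\tau)^{-1}=\tau^a(g_0+O(\tau))$ with $g_0\neq0$. Then
$$h(\tau)^{-1}=\tau^{am}\big(g_0+O(\tau^m)\big)\mu(\tau)^{-1}.$$
The weights of $\mu$ are distinct and $m$ is large. Hence the leading
coefficient of $h(\tau)^{-1}$ has exactly one nonzero column. Let
$p\in\PP^r$ be the point given by this column.

Let $\ell$ be a general $n$-tuple of linear forms, and put
$s(\tau)=\ell\circ h(\tau)$. By (\ref{eq-count}), the $\ell$ that violate
(a) for a given $\tau$ have codimension at least two. So a general $\ell$
satisfies (a) for all $\tau$. As $\tau\to0$, the sets $h(\tau)Z_\tau$
accumulate only at points of $Y_0\cap\{\ell=0\}$. All coordinates of
these points are nonzero. Applying $h(\tau)^{-1}$ gives (b), and also
shows that $p\in Y$.
\end{proof}

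Two effective zero-cycles of degree $d$ on a quasi-projective variety $W$
are \emph{$\Aff^1$-equivalent}, written $\sim$, if they are joined by a
finite chain of morphisms $\Aff^1\to\Sym^dW$. This relation is preserved
by adding a fixed effective cycle.

A regular differential form on a smooth variety is \emph{logarithmic} if
it has logarithmic poles on a normal crossing compactification.
Logarithmic forms pull back to logarithmic forms. They are closed, and a
logarithmic form with zero class in singular cohomology is zero
\cite[3.2.13--3.2.14]{De}. The next lemma is a variant of Mumford's
argument \cite{Mu}, whose logarithmic version is due to Zhu \cite{Zhu}.

\begin{Lem}\label{lem-mumford}
Let $W$ be a smooth quasi-projective surface with a logarithmic $2$-form
$\omega\neq0$. Fix a closed subset $E\neq W$ and an effective zero-cycle
$\zeta$. For very general $(q_1,q_2)\in W^2$ there is no relation
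$$\xi+e_1q_1+e_2q_2\sim\zeta$$
in which $e_1,e_2\geq1$ and $\xi$ is an effective cycle supported either
at one point or on $E$.
\end{Lem}
\begin{proof}
Consider such relations, together with the connecting chain and an
ordering $p_1,\ldots,p_l$ of the points of $\xi$. They are parametrized
by countably many smooth varieties $S$. On each $S$ we may assume that
$l,e_1,e_2$ are constant, and that either all $p_i$ coincide or all lie
in $E$. We must show that $(q_1,q_2):S\to W^2$ is not dominant.

Let $d=\deg\zeta$. The class $\sum_i\mathrm{pr}_i^*[\omega]$ on $W^d$
descends to $H^2(\Sym^dW,\CC)$. The map $S\to\Sym^dW$ given by
$\xi+e_1q_1+e_2q_2$ is homotopic to a constant. So the logarithmic form
$$e_1q_1^*\omega+e_2q_2^*\omega+\sum_i p_i^*\omega$$
on $S$ has zero cohomology class, and hence it vanishes. The last sum
equals $l\,p_1^*\omega$ or $0$, so it has rank at most two. If
$(q_1,q_2)$ were dominant, the sum of the first two terms would have rank
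four at a general point. This is a contradiction.
\end{proof}

\section{Construction of birational models}\label{sec-models}

\begin{Lem}\label{lem-surface}
Every function field $F$ of transcendence degree two has a normal
projective model $M$ with the following property. There are a resolution
$\pi:\widetilde M\to M$ and disjoint finite sets
$\Sigma_1,\Sigma_2\subset M$ such that each
$W_i=\widetilde M\setminus\pi^{-1}(\Sigma_i)$ carries a nonzero
logarithmic $2$-form.
\end{Lem}
\begin{proof}
Write $F$ as a finite extension of $\CC(\PP^2)$. Take two distinct smooth
cubics $D_i=\{f_i=0\}$ in $\PP^2$. The map
$$[\,x_0^4f_2:x_0^4f_1:x_0f_1f_2:x_1f_1f_2:x_2f_1f_2\,]$$
is birational onto a surface $M_0\subset\PP^4$. It contracts $D_1$ and
$D_2$ to distinct points $m_1$ and $m_2$. Resolve it by point blow-ups
$\widetilde M_0\to\PP^2$, and consider the $2$-form on $\PP^2$ with
divisor $-D_i$. Since $D_i$ is smooth, the only pole of this form on
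$\widetilde M_0$ is a simple pole along the strict transform of $D_i$.

Let $M$ be the normalization of $M_0$ in $F$, and let $\Sigma_i$ be the
preimage of $m_i$. Choose a resolution $\widetilde M$ that maps to
$\widetilde M_0$, and pull back the two forms.
\end{proof}

\begin{Lem}\label{lem-small}
Let $X$ be a $G$-variety of dimension $n$. Let $F\subset\CC(X)^G$ be a
subfield of transcendence degree two which is algebraically closed in
$\CC(X)$. Let $M$ be a projective model of $F$, and let $\Sigma\subset M$
be finite. Then $X$ has a normal model $Y$ on which $F\subset\CC(X)$
induces a morphism $\phi:Y\to M$ with $\dim\phi^{-1}(\Sigma)\leq n-2$.
\end{Lem}
\begin{proof}
Start with any normal model that maps to $M$. Let $R_F$ be the
homogeneous coordinate ring of its generic fibre $X_F$, which has
dimension $n-2$ over $F$. Choose homogeneous $B$-eigenvectors
$f_1,\ldots,f_m$ of positive degree that generate $R_F^U$ over $F$. Let
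$\lambda_j$ be the weight of $f_j$, and let $V_j$ be the simple complex
$G$-module that it generates. Put $\mathcal P=\Sym(\bigoplus_jV_j)$,
where $V_j$ has the degree of $f_j$. Then $R_F=(\mathcal P\otimes F)/I$
for a homogeneous $G$-stable ideal $I$.

A vector $w\in\ZZ^m$ gives $V_j$ the weight $w_j$. Let $\In_wI$ be the
ideal of the terms of highest weight of the elements of $I$. We claim
that $\In_wI$ is defined over $\CC$ for some $w$.

The part of $\mathcal P$ of multidegree $a\in\NN^m$ is the sum of one
simple module of highest weight $\sum a_j\lambda_j$ and a module
$\mathcal P'_a$ whose highest weights are smaller. First take
$w_j=\langle\theta,\lambda_j\rangle$, with $\theta$ a strictly dominant
cocharacter. Modulo $I$, a highest weight vector of weight $\lambda$ in
$\mathcal P'_a$ is an $F$-linear combination of monomials in the $f_j$ of
weight $\lambda$. These monomials have $w$-weight
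$\langle\theta,\lambda\rangle<\sum a_jw_j$. So $\In_wI$ contains every
$\mathcal P'_a$. Next perturb and rescale $w$, so that this ideal is
replaced by a $\ZZ^m$-graded initial ideal of it
\cite[Proposition 1.13]{St}. The new ideal is $G$-stable and still
contains the $\mathcal P'_a$. In multidegree $a$ it is therefore either
$\mathcal P'_a\otimes F$ or everything. Thus $\In_wI=J\otimes F$ with
$J\subset\mathcal P$, as claimed. Note that
$\dim\Proj\mathcal P/J=n-2$.

Choose multihomogeneous generators $g_\nu$ of $J$. Lift them to
homogeneous relations $g_\nu+g'_\nu\in I$, where $g'_\nu$ has smaller
$w$-weight. Choose $\delta\in F^*$ such that $\delta$, and its product
with each coefficient of each $g'_\nu$, is regular and zero at every
point of $\Sigma$. Replace the generators $V_j$ of $R_F$ by
$\delta^{w_j}V_j$. This is compatible with $G$. After rescaling, the
relations become $g_\nu+g''_\nu$, where all coefficients of $g''_\nu$
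vanish on $\Sigma$.

Use the new generators to take the closure of $X_F$ in
$\Proj\mathcal P\times M$. Its fibres over $\Sigma$ lie in
$\Proj\mathcal P/J$. Its normalization is the required $Y$. It has an
equivariant projective embedding because it is normal and projective.
\end{proof}

\begin{Lem}\label{lem-prescribe}
Let $X$ be a $G$-variety. Let $Z\subset\PP^r$ be any projective variety
with function field $\CC(X)^B$, and let $Q$ be its homogeneous coordinate
ring. Then $X$ has a model whose coordinate ring $R'$ satisfies
$R'^{\,\tp}\cong Q$ for some cocharacter $\theta$. If $Z$ is normal, $X$
has a normal model $X'$ with $X'^{\,\tp}\cong Z$.
\end{Lem}
\begin{proof}
We may assume $X\subset\PP(V)$, with coordinate ring $R$. Suppose first
that each $R_k$ has only one highest weight. Then multiplication in $R$
is Cartan multiplication, and $X$ is the product of a flag variety and
$\Proj R^U$. The Segre product of this flag variety with $Z$ has the
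required properties.

Otherwise there are $B$-eigenvectors $f_+,f_-\in R$ of the same degree
and of different weights $\lambda_+,\lambda_-$. After exchanging them if
necessary, we can choose a strictly dominant $\theta$ with
$\langle\theta,\lambda_+\rangle>\langle\theta,\lambda_-\rangle$. Let
$H\subset\CC(X)^B$ be a space of functions defining the embedding of $Z$.
By the Lie--Kolchin theorem there is a $B$-eigenvector $f\in R_m$, with
$m\geq1$, such that $fH\subset R_m$. Let $E$ be the $G$-module generated
by
$$f_+^jfH+f_-^jR_m.$$
It defines a birational map, since it contains $f_-^jR_m$. The
$\theta$-weights of the module generated by the second summand are at
most $j\langle\theta,\lambda_-\rangle$ plus a constant. So for large $j$
the top $\theta$-weight space of $E$ is $hH$, where $h=f_+^jf$. The
algebra $R'$ generated by $E$ therefore has
$R'^{\,\tp}=\bigoplus_kh^kH^k\cong Q$.

If $Z$ is normal, first re-embed it so that $Q$ is integrally closed.
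Consider a $T$-eigenvector of degree $k$ and top $\theta$-weight in the
integral closure of $R'$. It is $U$-invariant, and it is integral over
$R'^{\,\tp}$. Hence it has the same $T$-weight as $h^k$, and it lies in
$h^k\CC(X)^B$. As $Q$ is integrally closed, it lies in $R'^{\,\tp}$. So
the normalization $X'$ of $\Proj R'$ has $X'^{\,\tp}\cong Z$.
\end{proof}

\section{Main Theorems}\label{sec-main}

We return to an arbitrary $\kk$. Write
$\kk[T]=\kk[y_1^{\pm1},\ldots,y_l^{\pm1}]$. Let $\gamma$ and $u(x)$ be as
in Sections \ref{sec-hw} and \ref{sec-induced}. For $f\in R_k$ define
$$\Psi(f)=t^k\,\big(y\,u(x)f\big)(\gamma(z))
=t^k\sum_{\lambda\in\Lambda}y^\lambda\,\big(u(x)f\big)_\lambda(\gamma(z)),$$
where $y\in T$ and the subscript denotes the component of weight
$\lambda$. Choose a term order on $\Lambda$ for which the positive roots
are positive. Order the monomials $t^ky^\lambda z^jx^a$ by comparing $k$,
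then $\lambda$, then $j$, and finally $a$ lexicographically.

\begin{Th}\label{thm-main}
Let $G$ be a connected reductive group over an algebraically closed field
$\kk$, and let $X\subset\PP(V)$ be a projective $G$-variety with
homogeneous coordinate ring $R$. Suppose that $c(X)=0$, or that $c(X)=1$
and $X$ is normal and unirational. Then:
\begin{itemize}
\item[(i)] $\Psi$ embeds $R$ in
$\kk[x_1,\ldots,x_N,y_1^{\pm1},\ldots,y_l^{\pm1},z,t]$.
\item[(ii)] $R$ has an equivariant SAGBI basis for this embedding and the
above term order.
\item[(iii)] In characteristic zero, $\In(R)=S(X)$. In characteristic $p$,
$$p^eS(X)\subset\In(R)\subset S(X)$$
for some $e$. In both cases $\In(R)$ spans the cone over $\Delta(X)$.
\end{itemize}
\end{Th}
\begin{proof}
The map $\Psi$ is a homomorphism of graded algebras. It is
$T$-equivariant if we give $t^ky^\lambda z^jx^a$ the weight
$\lambda-\sum_\nu a_\nu\alpha_{i_\nu}$, where the $\alpha_i$ are the
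simple roots.

Let $0\neq f\in R_k$. Let $E$ be the $B$-module generated by $f$, and let
$\lambda$ be its largest weight. Then $E_\lambda\subset R^U_{k,\lambda}$.
The weight components of the vectors $u(x)f$ span $E$, so
$(u(x)f)_\lambda$ is not identically zero. Evaluation on $\gamma$ is
injective on $R^U_{k,\lambda}$. Hence $\Psi(f)\neq0$, which proves (i).
We also see that the initial exponent of $\Psi(f)$ begins with
$(k,\lambda)$.

The $G$-module generated by $E$ is spanned by $B^-E$, because $B^-B$ is
dense in $G$. So it has no weight larger than $\lambda$, and its weight
space of weight $\lambda$ is $E_\lambda$. It follows that
$g\mapsto(gf)_\lambda$ belongs to $R^U_{k,\lambda}\otimes H^0(\lambda)$.
Thus the coefficient of $t^ky^\lambda$ in $\Psi(f)$ lies in
$A_{k,\lambda}\otimes H^0(\lambda)\subset\kk[z,x]$. Proposition
\ref{prop-string} gives $\In(R)\subset S(X)$.

Conversely, let $(k,\lambda,j,a)\in S(X)$. Choose
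$f_0\in R^U_{k,\lambda}$ with $\deg f_0(\gamma(z))=j$, and choose
$s\in H^0(\lambda)$ with initial exponent $a$. For $f$ in the $G$-module
generated by $f_0$ we have
$$\Psi(f)=t^ky^\lambda f_0(\gamma(z))\,s_f(u(x))
+(\text{terms with smaller exponent of }y),$$
where the $s_f$ fill a nonzero submodule $P\subset H^0(\lambda)$. In
characteristic zero $P=H^0(\lambda)$, so $(k,\lambda,j,a)\in\In(R)$. In
characteristic $p$, Lemma \ref{lem-power} writes $s^{p^e}$ as a
homogeneous polynomial in the $s_f$. The same polynomial in the
corresponding $f$ has initial exponent $p^e(k,\lambda,j,a)$. Since $S(X)$
is finitely generated, one $e$ works for all of its elements. This proves
(iii).

By Lemma \ref{lem-semigroups}(a), $\In(R)$ is finitely generated. The
order compares degrees first, and each $R_k$ is finite dimensional. So
only finitely many elements of $\In(R)$ lie below a given one, and
subduction terminates. This proves (ii).
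\end{proof}

The inclusion $\In(R)\subset S(X)$ can be strict in characteristic $p$.
An example is $\mathrm{SL}_2$ acting on $\PP^1$ through the Frobenius
map.

\begin{Cor}
Under the hypotheses of Theorem \ref{thm-main}, $X$ has an equivariant
toric degeneration over $\Aff^1$ to $\Proj\kk[\In(R)]$. The normalization
of the limit is the toric variety of $\Delta(X)$, for the lattice
generated by $\In(R)$.
\end{Cor}

We now prove that the bound on the complexity cannot be raised for any
birational type.

\begin{Th}\label{thm-converse}
Let $G$ be a connected reductive complex group, and let $X$ be a
unirational $G$-variety.
\begin{itemize}
\item[(i)] If the general $G$-orbit has codimension at least two, then
$X$ has a normal model with no toric degeneration.
\item[(ii)] If $c(X)\geq2$, then $X$ has a normal model with no
equivariant toric degeneration.
\end{itemize}
\end{Th}
\begin{proof}
(i) \emph{The model.} Let $n=\dim X$. Choose two algebraically
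independent elements of $\CC(X)^G$. Let $F$ be the algebraic closure in
$\CC(X)$ of the field that they generate. Since $G$ is connected,
$F\subset\CC(X)^G$. Take $M$, $\pi$, $\Sigma_i$ and $W_i$ as in Lemma
\ref{lem-surface}. Let $\Sigma\supset\Sigma_1\cup\Sigma_2$ be a finite
set outside which $\pi$ is an isomorphism. We regard $M\setminus\Sigma$
as an open subset of both $W_i$. Take $\phi:Y\to M$ as in Lemma
\ref{lem-small}. Then $\Xi=\phi^{-1}(\Sigma)$ has codimension at least
two.

Over a dense open set $M^\circ\subset M\setminus\Sigma$, the map $\phi$
is flat with normal irreducible fibres. For distinct $q_1,q_2\in M^\circ$
put
$$Y'=Y\times_M\mathrm{Bl}_{q_1,q_2}M.$$
This is a normal model of $X$. The projection $b:Y'\to Y$ is the blow-up
of the two fibres $\phi^{-1}(q_i)$. Its exceptional divisors are
$E_i=\phi^{-1}(q_i)\times\PP^1$.

\emph{The choice of $q_1,q_2$.} Let $A$ be a globally generated line
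bundle on $Y$ with $A^n>0$. The universal zero scheme
$\mathcal Z_A\subset Y\times H^0(Y,A)^n$ is a vector bundle over $Y$, so
it is irreducible. It is proper and generically finite over $H^0(Y,A)^n$.
Fix a tuple $s_A$ over which it is finite and \'etale, and whose zeros
miss $\Xi$. Let $\zeta_A$ be the push-forward to $M\setminus\Sigma$ of
the cycle of these zeros.

There are only countably many divisor classes on $Y$. So we can choose
$(q_1,q_2)$ such that:
\begin{itemize}
\item[(1)] if the base locus of a Weil divisor class on $Y$ has finite
image in $M$, this image contains neither $q_1$ nor $q_2$;
\item[(2)] the conclusion of Lemma \ref{lem-mumford} holds on $W_1$ and
on $W_2$ for every $\zeta_A$, with $E$ the preimage of $\Sigma$.
\end{itemize}
Here the base locus is the intersection of the supports of all effective
divisors in the class.

Suppose that $Y'$ has a toric degeneration. Apply Proposition
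\ref{prop-collapse} to $Y'$ and $\Xi$, obtaining $L$, $p$, $s(\tau)$ and
$Z_\tau$. As $s(1)$ is general, $Z_1$ consists of reduced smooth points
outside $E_1\cup E_2$. Let $\eta$ be the push-forward of $Z_1$ to
$M\setminus\Sigma$. We derive two relations for $\eta$.

\emph{The first relation.} For general $\tau$ the scheme $Z_\tau$ is
finite and reduced, of degree $d=L^n$. Pushing forward gives a rational
map $\Aff^1\dashrightarrow\Sym^d\widetilde M$, which extends to a
morphism. For $\tau\neq0$ its value is supported over the image of
$Z_\tau$, and hence in $M\setminus\Sigma$. Its value $\xi$ at $0$ is
supported on $\pi^{-1}(m)$, where $m\in M$ is the image of $p$. So $\xi$
is supported at one point or on $\pi^{-1}(\Sigma)$. The sets $\Sigma_1$
and $\Sigma_2$ are disjoint, so $m\notin\Sigma_i$ for some $i$. For this
$i$,
\begin{equation}\label{eq-first}
\eta\sim\xi\quad\text{on }W_i.
\end{equation}

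\emph{The second relation.} Let $A$ be the Weil divisor class $b_*L$. Its
base locus lies in the two fibres $\phi^{-1}(q_j)$, so it is empty by
(1). Thus $A$ is a globally generated line bundle. We have
$L=b^*A-a_1E_1-a_2E_2$, and $a_1,a_2>0$ because $L$ is ample. Regard
$s(1)$ as an element of $H^0(Y,A)^n$. Its zero set in $Y$ is the disjoint
union
$$Z_1\sqcup\phi^{-1}(q_1)\sqcup\phi^{-1}(q_2).$$
The projection $\mathcal Z_A\to H^0(Y,A)^n$ is \'etale at the points of
$Z_1$. In particular $A^n>0$.

Join a general tuple $s'$ to $s(1)$ and to $s_A$ by affine lines. By
(\ref{eq-count}), no tuple on either line has a zero on $\Xi$. As before,
each line defines a morphism from $\Aff^1$ to a symmetric power of
$M\setminus\Sigma$. The value at $s_A$ is $\zeta_A$.

To find the value at $s(1)$, let $\mathcal Z'\to H^0(Y,A)^n$ be the
finite part of the Stein factorization of the projection. Its source is
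irreducible and its target is normal. By going-down, every component of
the preimage of our line dominates the line. Hence each connected
component of the zero set of $s(1)$ contains a limit of zeros along the
line. Each point of $Z_1$ is such a limit exactly once, since the
projection is \'etale there. The value at $s(1)$ is therefore
$\eta+e_1q_1+e_2q_2$ with $e_1,e_2\geq1$, and
\begin{equation}\label{eq-second}
\eta+e_1q_1+e_2q_2\sim\zeta_A\quad\text{on }M\setminus\Sigma.
\end{equation}
Together, (\ref{eq-first}) and (\ref{eq-second}) contradict (2). So $Y'$
has no toric degeneration.

(ii) The field $\CC(X)^B$ is unirational of transcendence degree at least
two. By (i) for the trivial group, it has a normal projective model $Z$
with no toric degeneration. Lemma \ref{lem-prescribe} gives a normal
model $X'$ of $X$ with $X'^{\,\tp}\cong Z$. By Lemma \ref{lem-top}, $X'$
has no equivariant toric degeneration.
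\end{proof}

\begin{Cor}\label{cor-class}
Let $G$ be a connected reductive complex group and $X$ any $G$-variety.
\begin{itemize}
\item[(a)] The coordinate rings of all normal models of $X$ have
equivariant SAGBI bases if and only if $X$ is unirational and
$c(X)\leq1$.
\item[(b)] The coordinate rings of all models of $X$, normal or not, have
equivariant SAGBI bases if and only if $c(X)=0$.
\end{itemize}
\end{Cor}
\begin{proof}
Both conditions are sufficient by Theorem \ref{thm-main}. An embedding of
the coordinate ring in a Laurent polynomial algebra forces $X$ to be
unirational. So Theorem \ref{thm-converse}(ii) proves (a).

For (b) it remains to treat the case $\CC(X)^B=\CC(z)$. We use a curve of
the kind considered in \cite{IW}. Let $Z$ be a rational curve with two
nodes, embedded by a very general line bundle $L$ of large degree $d$.
Let $Q$ be its coordinate ring, and take $R'$ from Lemma
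\ref{lem-prescribe}. Suppose $R'$ has an equivariant SAGBI basis. Then
$\In(Q)$ is a face of $\In(R')$, so it is finitely generated.

Initial exponents induce a nontrivial valuation of $\CC(z)$. This
valuation is equivalent to $\ord_q$ for some $q\in\PP^1$. So the pairs
$(k,\ord_qs)$ with $0\neq s\in Q_k$ form a finitely generated semi-group.
Since $\dim Q_k=kd-1$, the supremum of $\ord_q(s)/k$ is $d$. By finite
generation it is attained. A section attaining it vanishes only at $q$.
Then $q$ cannot lie over a node, since the section would vanish on the
other branch too. Hence $L^k\cong\mathcal O_Z(kd\,q)$. This confines $L$
to countably many curves in the surface $\mathrm{Pic}^d(Z)$, contrary to
its choice.
\end{proof}

\begin{Rem}
Reductivity is also necessary, even when a Borel subgroup has a dense
orbit. Let $Z$ be a normal rational surface with no toric degeneration.
Let $H$ be a space of forms of degree $m\geq2$ in three variables that
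defines a projectively normal embedding of $Z$. Adding to $H$ all
polynomials of degree less than $m$ gives a linear system on $\CC^3$. It
is stable under the solvable group $\CC^3\rtimes\Gm$, which acts
transitively. The normalization $X'$ of the closure of its image has
$X'^{\,\tp}\cong Z$, as in the proof of Lemma \ref{lem-prescribe}. By
Lemma \ref{lem-top}, $X'$ has no $\Gm$-equivariant toric degeneration.
\end{Rem}

\begin{thebibliography}{99}
\small

\bibitem{AB} V. Alexeev and M. Brion, \emph{Toric degenerations of
spherical varieties}, Selecta Math. (N.S.) 10 (2004), 453--478.

\bibitem{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and
algebraic torus actions}, Math. Ann. 334 (2006), 557--607.

\bibitem{An} D. Anderson, \emph{Okounkov bodies and toric degenerations},
Math. Ann. 356 (2013), 1183--1202.

\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Tensor product
multiplicities, canonical bases and totally positive varieties}, Invent.
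Math. 143 (2001), 77--128.

\bibitem{Ca} P. Caldero, \emph{Toric degenerations of Schubert
varieties}, Transform. Groups 7 (2002), 51--60.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
IH\'ES 40 (1971), 5--57.

\bibitem{El} R. Elkik, \emph{Singularit\'es rationnelles et
d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem{Gr} F. Grosshans, \emph{Contractions of the actions of reductive
algebraic groups in arbitrary characteristic}, Invent. Math. 107 (1992),
127--133.

\bibitem{Gr2} F. Grosshans, \emph{Algebraic Homogeneous Spaces and
Invariant Theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{IM} N. Ilten and C. Manon, \emph{Rational complexity-one
$T$-varieties are well-poised}, Int. Math. Res. Not. (2019), 4198--4232.

\bibitem{IW} N. Ilten and M. Wrobel, \emph{Khovanskii-finite valuations,
rational curves, and torus actions}, J. Comb. Algebra 4 (2020), 141--166.

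\bibitem{Ka} M. Kashiwara, \emph{Global crystal bases of quantum groups},
Duke Math. J. 69 (1993), 455--485.

\bibitem{K1} K. Kaveh, \emph{SAGBI bases and degeneration of spherical
varieties to toric varieties}, Michigan Math. J. 53 (2005), 109--121;
arXiv:math/0309413.

\bibitem{K2} K. Kaveh, \emph{Crystal bases and Newton--Okounkov bodies},
Duke Math. J. 164 (2015), 2461--2506.

\bibitem{Kn} F. Knop, \emph{\"Uber Hilberts vierzehntes Problem f\"ur
Variet\"aten mit Kompliziertheit eins}, Math. Z. 213 (1993), 33--36.

\bibitem{Li} P. Littelmann, \emph{Cones, crystals, and patterns},
Transform. Groups 3 (1998), 145--179.

\bibitem{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on
surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{Po} V. L. Popov, \emph{Contraction of the actions of reductive
algebraic groups}, Math. USSR-Sb. 58 (1987), 311--335.

\bibitem{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic
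groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes},
Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem{Ti} D. Timashev, \emph{Homogeneous Spaces and Equivariant
Embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem{Zhu} Y. Zhu, \emph{$\Aff^1$-equivalence of zero cycles on
surfaces}, Trans. Amer. Math. Soc. 370 (2018), 6735--6749.

\end{thebibliography}
\end{document}
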